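\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Lop}{\mathcal L}
\newcommand{\Nop}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sch}{sc}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[A second critical hyperbola]{A second critical hyperbola for radial solutions of Hamiltonian elliptic systems with weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a superlinear Hamiltonian system in $\R^n$ with power weights has radial solutions
with any prescribed number of nodes in the whole region between the critical hyperbola and a
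second hyperbola, which is determined by the growth of the weights at infinity. If $n\ge3$ and the
exponents satisfy an explicit bound, there are no nontrivial radial solutions outside this region.
That bound cannot be dropped. The nonexistence proof rests on an inequality for the radial Green
function integrated over pairs of intervals.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the radial solutions of finite energy (see Definition \ref{def-sol}) of the system
\be\label{system}
\left\{\begin{array}{rcl}
-\Delta u+u&=&|x|^a|v|^{p-2}v\\
-\Delta v+v&=&|x|^b|u|^{q-2}u
\end{array}\right.\qquad\text{in }\R^n .
\ee
We assume throughout that the system is superlinear and that the weights are locally integrable:
\be\label{standing}
n\ge2,\qquad p,q>1,\qquad \frac1p+\frac1q<1,\qquad a,b>-n .
\ee
Its solvability is governed by the two conditions
\be\label{first}
\frac{n+a}p+\frac{n+b}q>n-2,
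\ee
\be\label{second}
\frac{n-1+a}p+\frac{n-1+b}q<n-1 .
\ee
We say that a radial solution has $k$ nodes if each of $u$ and $v$ has exactly $k$ zeros in
$0<r<\infty$, all of them simple. Our main result is the following.

\begin{thm}\label{main}
Assume \eqref{standing}.
\begin{enumerate}
\item[(i)] If \eqref{first} and \eqref{second} hold, then for every $k\ge0$ the system
\eqref{system} has a radial solution $(u_k,v_k)$ with $k$ nodes, and
$\int|x|^a|v_k|^p\,dx\to\infty$. These solutions decay exponentially. They are bounded if
$a,b>-2$, and classical if $a,b\ge0$.
\item[(ii)] If \eqref{first} fails, there is no nontrivial radial solution.
\item[(iii)] If \eqref{second} fails, $n\ge3$ and
\be\label{extra}
p\le n-1+a,\qquad q\le n-1+b,
\ee
there is no nontrivial radial solution.
\item[(iv)] If the inequality \eqref{second} is strictly reversed, then, whether or not
\eqref{extra} holds, the number of zeros of the components of a nontrivial radial solution is
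bounded by a constant depending only on $n,p,q,a,b$.
\end{enumerate}
\end{thm}

Thus, for $n\ge3$ and under \eqref{extra}, \emph{conditions \eqref{first} and \eqref{second} are
necessary and sufficient} for the existence of one, or of infinitely many, nontrivial radial
solutions. This covers all $a,b\ge0$ as soon as $n\ge1+\max(p,q)$. No sign condition is imposed on
the solutions in (ii) and (iii).

Two further results explain the role of \eqref{extra}. The first says that it is not needed if we
ask for a criterion that depends only on the size of the weights. We call $P,Q$ \emph{admissible}
if they are continuous on $(0,\infty)$ and $P(r)/r^a$, $Q(r)/r^b$ lie between two positive
constants, and we consider
\be\label{systemPQ}
-\Delta u+u=P(|x|)|v|^{p-2}v,\qquad -\Delta v+v=Q(|x|)|u|^{q-2}u .
\ee

\begin{thm}\label{comparable}
Under \eqref{standing} the following are equivalent:
\begin{enumerate}
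\item[(a)] \eqref{first} and \eqref{second} hold;
\item[(b)] for all admissible $P,Q$ and all $k\ge0$, \eqref{systemPQ} has a radial solution with $k$ nodes;
\item[(c)] for all admissible $P,Q$, \eqref{systemPQ} has a nontrivial radial solution.
\end{enumerate}
\end{thm}

The second says that for exact powers \eqref{second} is not always necessary.

\begin{thm}\label{beyond}
Let $n,p,q$ be as in \eqref{standing}, and let $\lambda,\mu>0$ with $\lambda+\mu=n-1$. Assume that either
\begin{enumerate}
\item[(a)] $n=3$, $p=q$ and $\lambda\ne\mu$, or
\item[(b)] $\lambda<1$ and $p$ is close enough to $1$, depending on $n$ and $\lambda$.
\end{enumerate}
Then, for all small $\delta\ge0$, \eqref{system} has a positive radial solution when
$$\frac{n-1+a}p=\lambda+\delta,\qquad \frac{n-1+b}q=\mu .$$
\end{thm}

For instance, if $n=3$ and $p=q=4$, the weights $(a,b)=(1,3)$ and $(a,b)=(2,2)$ both give equality
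in \eqref{second}. There is a positive radial solution in the first case and none in the second.
Condition \eqref{extra} says that both fractions in \eqref{second} are at least $1$, and by (b)
this number cannot be lowered in any dimension. When \eqref{second} fails and (iii) does not
apply, we do not determine the exact set of parameters for which \eqref{system} is solvable.
Notice also that (iv) bounds the number of nodes, and not the number of solutions.

\medskip

We now compare these statements with earlier work. For the scalar equation
$-\Delta u+u=|x|^a|u|^{p-2}u$ with $a>0$, radial solutions are known to exist if $(n-2)p<2(n+a)$ and
$2a<(n-1)(p-2)$. See P. Sintzoff \cite{S}, and V. D. Dinh, M. Majdoub and T. Saanouni \cite{DMS},
who also show that the underlying radial Gagliardo--Nirenberg inequality fails for larger $a$. The
system with $a=b=0$ was studied by T. Bartsch and D. G. de Figueiredo \cite{BdF} and by
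D. Bonheure, E. Moreira dos Santos and M. Ramos \cite{BSR}; see also the survey \cite{BST}.

In bounded domains, the weighted hyperbola \eqref{first} appears in the work of
D. G. de Figueiredo, I. Peral and J. Rossi \cite{dFPR}. For the system without the zero order
terms in a ball, radial solutions of arbitrary sign were excluded on and above this hyperbola by
E. Moreira dos Santos, G. Nornberg and N. Soave \cite{MNS} under Dirichlet conditions, and by
Q. Wu and W. Zou \cite{WZ} under Neumann conditions.

\medskip

The closest result is that of P. De N\'apoli, I. Drelichman and R. Dur\'an
\cite[Theorem 1.1]{DDD}. They obtained infinitely many radial solutions of \eqref{system} assuming
\eqref{first}, $p,q>2$,
\be\label{old1}
0<a<\frac{(n-1)(p-2)}2,\qquad 0<b<\frac{(n-1)(q-2)}2,
\ee
and
\be\label{old2}
p<\frac{2(n+a)}{n-4},\qquad q<\frac{2(n+b)}{n-4}\qquad\text{if }n\ge5 .
\ee
The upper bounds in \eqref{old1} require \emph{each} fraction in \eqref{second} to be less than
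$(n-1)/2$. Theorem \ref{main} only restricts their sum. It also removes \eqref{old2}, allows
singular weights and an exponent below $2$, and prescribes the number of nodes. For $a,b\ge0$ our
solutions lie in $H^2(\R^n)$, so they are weak solutions in the sense of \cite{DDD}. If $n\ge7$ and
$a,b\ge0$, then \eqref{old2} implies \eqref{extra}.

\medskip

The separate restrictions \eqref{old1} come from the use of one imbedding theorem for each
component. We work instead with the dual formulation (see \cite{BST}), in which the two weights
enter through a single integral operator. That operator is studied in Section \ref{sec-green}. The
nodes are produced by an iteration combined with the Borsuk--Ulam theorem, an idea taken from the
work of A. P. Buslaev and V. M. Tikhomirov on widths \cite{BT}.

The main new tool is the inequality of Section \ref{sec-intervals}, which takes the place of a
Pohozaev identity in the proof of (iii). It allows us to move each interval of a level set with
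its own speed. Moving level intervals is the idea behind F. Brock's continuous Steiner
symmetrization \cite{Br}, which was applied to stationary states of nonlocal equations in
\cite{CHVY}. Here the kernel is neither symmetric nor translation invariant, and the speed is the
reciprocal of the midpoint.

Section \ref{sec-zeros} describes the zeros of radial solutions, and Theorem \ref{main} is proved
in Section \ref{sec-proof}. Theorems \ref{comparable} and \ref{beyond} are proved in Section
\ref{sec-last}. The formulation of Theorem \ref{comparable} is in the spirit of the criteria of
Y. Lei and C. Li \cite{LL} for coefficients bounded above and below.

\section{A weighted estimate for the radial Green operator}\label{sec-green}

Unless we speak of exact powers, $P$ and $Q$ are arbitrary admissible weights. We write
$\varphi_p(s)=|s|^{p-2}s$ and
$$\theta=1-\frac1p-\frac1q,\qquad \alpha=\frac{n-1+a}p,\qquad\beta=\frac{n-1+b}q,$$
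$$\delta=\alpha+\beta-(n-1),\qquad\gamma=\frac{\beta-\alpha}2 .$$
So \eqref{second} means $\delta<0$, and \eqref{extra} means $\alpha,\beta\ge1$. Observe that
$\delta\ge0$ implies \eqref{first}.

\begin{defn}\label{def-sol}
A radial solution of \eqref{systemPQ} is a pair of radial functions $u,v\in L^1_{loc}(\R^n)$ with
$\int(P|v|^p+Q|u|^q)\,dx<\infty$ that satisfies the equations in the sense of distributions in $\R^n$.
\end{defn}

Let $I(r)=r^{-\nu}I_\nu(r)$ and $K(r)=r^{-\nu}K_\nu(r)$, where $\nu=\frac n2-1$ and $I_\nu,K_\nu$
are the modified Bessel functions. They solve $\Delta w=w$ for $r>0$. The function $I$ is
increasing, $r^{n-2}K$ is decreasing, and $r^{n-1}(I'K-IK')=1$. By H\"older's inequality, $u$, $v$
and the right hand sides of \eqref{systemPQ} are locally integrable and tempered. Hence the first
equation is equivalent to
\be\label{green}
u(r)=\int_0^\infty I(r\wedge s)K(r\vee s)\,P(s)\varphi_p(v(s))\,s^{n-1}\,ds,
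\ee
and similarly for the second one. We make the change of variables
$$t=\tfrac12\log(I/K)\in\R,\qquad \psi=\sqrt{IK},\qquad u(r)=\psi\,U(t),\qquad v(r)=\psi\,V(t),$$
for which $dt/dr=1/(2r^{n-1}\psi^2)$, and we set
$$A(t)=4r^{2n-2}\psi^{p+2}P,\qquad B(t)=4r^{2n-2}\psi^{q+2}Q,\qquad \G f=\tfrac12e^{-|\cdot|}*f .$$
Radial solutions then correspond exactly to the solutions of
\be\label{line}
U=\G f,\qquad V=\G g,\qquad f=A\varphi_p(V),\qquad g=B\varphi_q(U)
\ee
for which $\sigma:=fV$ and $\tau:=gU$ are integrable on $\R$. Indeed,
$\sigma\,dt=2P|v|^pr^{n-1}dr$. In particular $U,V\in C^2(\R)$, $-U''+U=f$ and $-V''+V=g$.

For $C^1$ weights put $\hat a=A'/(pA)$ and $\hat b=B'/(qB)$. For exact powers,
$$\hat a=\frac{2n-2+a+(p+2)\,r\psi'(r)/\psi(r)}{p\,r\,dt/dr}.$$
The standard asymptotics of the Bessel functions give, as $t\to+\infty$, that $t=r+O(1)$ and
\be\label{plus}
A^{1/p}\asymp t^{\delta/2-\gamma},\qquad B^{1/q}\asymp t^{\delta/2+\gamma} .
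\ee
For exact powers they also give $t\hat a\to\frac\delta2-\gamma$ and $t\hat b\to\frac\delta2+\gamma$
as $t\to+\infty$, and
$$\hat a\to a_0=\frac{2(n+a)}{p(n-2)}-1,\qquad \hat b\to b_0=\frac{2(n+b)}{q(n-2)}-1
\qquad\text{as }t\to-\infty,$$
where $a_0=b_0=+\infty$ if $n=2$. We always have $a_0,b_0>-1$, and \eqref{first} means $a_0+b_0>0$.
When \eqref{first} holds we may therefore fix $\eps_0\in\R$ and $d>0$, with $d+|\eps_0|<1$, such
that for exact powers
\be\label{minus}
\hat a+\eps_0\ge2d,\qquad \hat b-\eps_0\ge2d\qquad\text{near }-\infty .
\ee
We also fix a smooth function $\eps(t)$ with $\sup|\eps|<1$, equal to $\eps_0$ near $-\infty$ and
to $\gamma/t$ near $+\infty$, and we put $w(t)=\exp\int_0^t\eps$. For all admissible weights,
\be\label{gauge}
A^{1/p}w\ \text{ and }\ B^{1/q}/w\quad\text{are }O(e^{dt})\text{ at }-\infty,
\text{ and }\asymp t^{\delta/2}\text{ at }+\infty .
\ee

Let $Ty=A^{1/p}\G(B^{1/q}y)$, and for an interval $\Omega$ let $T_\Omega=1_\Omega T1_\Omega$.
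Operator norms are always taken from $L^{q'}$ to $L^p$.

\begin{thm}\label{compact}
Assume \eqref{first}. Then $\|T_{(-\infty,t)}\|\to0$ as $t\to-\infty$. If $\delta\le0$, then $T$
is bounded. If $\delta<0$, then $T$ is compact, and $\|T_{(L,\infty)}\|$ and $\|T-T_{(-L,L)}\|$
tend to $0$ as $L\to\infty$.
\end{thm}

\begin{proof}
Let $\zeta=\max(A^{1/p}w,B^{1/q}/w)$ and $\eta=1-\sup|\eps|$. Since
$w(s)/w(t)\le e^{(1-\eta)|t-s|}$, the kernel of $T$ is at most $\zeta(t)e^{-\eta|t-s|}\zeta(s)$.
Convolution with $e^{-\eta|\cdot|}$ maps $L^{q'}$ into $L^p$ by Young's inequality, because
$q'<p$. The statements about norms now follow from \eqref{gauge}. Finally, $T_{(-L,L)}$ is compact,
since its kernel is continuous on $[-L,L]^2$.
\end{proof}

By H\"older's inequality, every solution satisfies
\be\label{holder}
|U(t)|+|U'(t)|\le\Big(\int e^{-p|t-s|}A(s)\,ds\Big)^{1/p}\,\|A^{-1/p}f\|_{p'},
\ee
where the integral converges because $a_0>-1$. With constants depending on the solution, we get
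\be\label{pt-plus}
|U|+|U'|\le CA^{1/p},\qquad |V|+|V'|\le CB^{1/q}\qquad(t\ge0),
\ee
and, if \eqref{first} holds,
\be\label{pt-minus}
|U|+|U'|\le Ce^{(d-\eps_0)t},\qquad |V|+|V'|\le Ce^{(d+\eps_0)t}\qquad(t\le0).
\ee
Moreover, \eqref{green} gives $r^{n-1}I^2(u/I)'=-\int_0^rIP\varphi_p(v)s^{n-1}ds$. Hence, if
$m(r)=\int_{|x|<r}(P|v|^p+Q|u|^q)\,dx$,
\be\label{origin}
|u(r)|\le C+C\int_r^1s^{1-n+\frac{n+a}p}\,m(s)^{1/p'}\,ds\qquad(0<r\le1),
\ee
and similarly for $v$.

\begin{lemma}\label{decay}
Let $(u,v)$ be a radial solution. If $\delta\le0$, then $u,v,u',v'$ decay exponentially at
infinity. If \eqref{first} holds and $a,b>-2$, then $u$ and $v$ are bounded near the origin.
\end{lemma}

\begin{proof}
If $\delta\le0$, then $A^{1/p}(t)B^{1/q}(s)\le Ce^{|t-s|/2}$ for $t,s\ge0$, by \eqref{plus}. So
$$\sigma(t)^{1/p}\le Ce^{-t/2}+C\int_0^\infty e^{-|t-s|/2}\tau(s)^{1/q'}\,ds\qquad(t\ge0),$$
and there is a symmetric bound for $\tau$. Since $\sigma,\tau\in L^1$, both tend to $0$ at
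$+\infty$. Now $p/q'>1$ and $q/p'>1$, so Jensen's inequality gives
$$(\sigma+\tau)(t)\le C'e^{-t/2}+\frac1{16}\int_0^\infty e^{-|t-s|/2}(\sigma+\tau)(s)\,ds .$$
The integral operator on the right is a contraction in the supremum norm, both with and without
the weight $e^{t/4}$. Iterating, we get $\sigma+\tau=O(e^{-t/4})$, and the first claim follows
from \eqref{line}.

For the second claim let $2\kappa=\frac{n+a}p+\frac{n+b}q-(n-2)>0$, and assume, say, that $b\le a$.
Suppose that $m(r)=O(r^z)$ for some $z\ge0$, which is true for $z=0$. Since $1/p'>1/q$,
\eqref{origin} gives $|u|\le C+Cr^{\kappa+(z-n-b)/q}$. Likewise $|v|\le C+Cr^{\kappa+(z-n-a)/p}$.
Thus $z$ can be replaced by $\min(z+\kappa,n+b)$. After finitely many steps $z=n+b$, and then $u$
is bounded. It follows that $(v/I)'=O(r^{1+b})$, so $v$ is bounded too.
\end{proof}

We shall use the following observation twice to remove boundary terms.

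\begin{rem}\label{means}
Let $0\le m\in L^1(0,\infty)$ and $0<\kappa<1$. Suppose that $E=\Theta'+h$ with
$|\Theta|+|h|\le C(m+m^\kappa)$. Then $\liminf E\le0\le\limsup E$ at $+\infty$. Indeed, the mean
of $h$ over $(0,R)$ tends to $0$, and $\Theta(R)\to0$ along a sequence.
\end{rem}

\section{An inequality for pairs of intervals}\label{sec-intervals}

For $\lambda+\mu=n-1$ we consider the kernel
\be\label{Gamma}
\Gamma(r,s)=r^\lambda s^\mu\,I(r\wedge s)K(r\vee s),\qquad r,s>0 .
\ee
The next result says that its integral over a product of two intervals increases when each
interval moves to the right with speed equal to the reciprocal of its midpoint.

\begin{thm}\label{intervals}
Let $n\ge4$ and $\lambda,\mu\ge1$, with $\lambda+\mu=n-1$. If $0<r_1<r_2$ and $0<s_1<s_2$, then
\be\label{pair}
\int_{r_1}^{r_2}\int_{s_1}^{s_2}\left(\frac{\partial_r\Gamma(r,s)}{r_1+r_2}
+\frac{\partial_s\Gamma(r,s)}{s_1+s_2}\right)ds\,dr>0 .
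\ee
\end{thm}

\begin{proof}
By symmetry we may assume $\lambda\le\mu$. Put $D(r)=(\mu-\lambda)/r$ and
$W(r)=\mu(\lambda-1)/r^2$. Both are nonnegative and nonincreasing. The operator
$$\Lop h:=r^\lambda(-\Delta+1)(r^{-\lambda}h)=-h''-(Dh)'+(1+W)h$$
maps $\Gamma(\cdot,s)$ to the Dirac mass at $s$. Fix $s_1,s_2$, and let $\ell_0=s_1+s_2$,
$y=1_{(s_1,s_2)}$ and
$$Z(r)=\int_{s_1}^{s_2}\Gamma(r,s)\,ds>0,\qquad
\Theta(r)=\frac{\Gamma(r,s_2)-\Gamma(r,s_1)}{\ell_0}.$$
Then $\Lop Z=y$ and $\Lop\Theta=-y'/\ell_0$ in the sense of distributions. The functions $Z'$ and
$\Theta$ are continuous and piecewise smooth. Both $Z$ and $\Theta$ are multiples of $r^\lambda I$
near $0$ and of $r^\lambda K$ near infinity. The left hand side of \eqref{pair} is
$$\Phi(r_1,r_2)=\frac{Z(r_2)-Z(r_1)}{r_1+r_2}+\int_{r_1}^{r_2}\Theta ,$$
and we apply a maximum principle to this function of two variables.

\medskip
\emph{Step 1: the function $\Psi(r)=\int_r^\infty\Theta$ is nonnegative.} Integrating the
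equation of $\Theta$, we find for $r\ne s_1,s_2$ that
\be\label{Psi}
\Theta'(r)+D(r)\Theta(r)+\Psi(r)+\int_r^\infty W\Theta=\frac{y(r)}{\ell_0}\ge0 .
\ee
Suppose that $\Psi$ has a negative global minimum at $\rho\ge0$. Then
$$\int_\rho^\infty W\Theta=\int_\rho^\infty|W'(s)|\,\big(\Psi(\rho)-\Psi(s)\big)\,ds\le0 .$$
This is valid for $\rho=0$ too, because either $\lambda>1$ or $W=0$. If $\rho>0$, then
$\Theta(\rho)=0$ and $\Theta'(\rho+)\le0$. If $\rho=0$, then near $0$ the function $\Theta$ is a
nonpositive multiple of $r^\lambda I$, so $\Theta'+D\Theta\le0$ there. In both cases, letting
$r\downarrow\rho$ in \eqref{Psi} gives $\Psi(\rho)\ge0$, a contradiction.

\medskip
\emph{Step 2: the boundary.} We have $\Phi=0$ for $r_1=r_2>0$. As $r_2\to\infty$,
$\Phi-\Psi(r_1)\to0$ uniformly in $r_1$. As $r_2\to0$ we have $\liminf\Phi\ge0$, because $Z$ is
increasing near $0$. Finally,
$$\partial_{r_1}\Phi(0,r_2)=-Z'(0)/r_2-Z(r_2)/r_2^2<0,$$
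so no minimum lies on $r_1=0$. Hence, if \eqref{pair} fails, $\Phi$ attains a nonpositive global
minimum at some point with $0<r_1<r_2<\infty$.

\medskip
\emph{Step 3: the interior.} Fix such a point, and put $\ell=r_1+r_2$ and $\chi=Z'/\ell+\Theta$.
We write $[h]=h(r_2-)-h(r_1+)$. The vanishing of $\nabla\Phi$ means
\be\label{grad}
\chi(r_2)=-\chi(r_1)=[Z]/\ell^2 .
\ee
The function $\Phi(r_1+\eta,r_2-\eta)=\int_{r_1+\eta}^{r_2-\eta}\chi$ is minimal at $\eta=0$, and
so $[\chi']\ge0$. Differentiating $\Lop Z=y$, we obtain
$$\Lop\chi=\Big(\frac1\ell-\frac1{\ell_0}\Big)y'+\frac{(D'Z)'-W'Z}\ell .$$
Integration over the open interval $(r_1,r_2)$ gives
\be\label{four}
\Phi(r_1,r_2)=[\chi']+\Big(\frac1\ell-\frac1{\ell_0}\Big)[y]+\Big[D\chi+\frac{D'Z}\ell\Big]
+\int_{r_1}^{r_2}\Big(\frac{|W'|Z}\ell-W\chi\Big).
\ee
The second term is nonnegative. Indeed, $[y]=1$ forces $r_1<s_1$ and $r_2\le s_2$, so that
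$\ell<\ell_0$, and in the same way $[y]=-1$ forces $\ell>\ell_0$. By \eqref{grad}, the third term equals
$$\frac{\mu-\lambda}\ell\Big(\frac1{r_1}-\frac1{r_2}\Big)
\Big(\frac{Z(r_1)}{r_1}+\frac{Z(r_2)}{r_2}\Big).$$
It is nonnegative, and it is positive if $\mu>\lambda$. For the last term, minimality gives for
$r_1<r<r_2$
$$\int_{r_1}^r\chi=\Phi(r_1,r_2)-\Phi(r,r_2)
+\Big(\frac1\ell-\frac1{r+r_2}\Big)\big(Z(r)-Z(r_2)\big)<\frac{Z(r)}\ell .$$
Since $\Phi(r_1,r_2)\le0$, it follows that
$$\int_{r_1}^{r_2}W\chi=W(r_2)\Phi(r_1,r_2)+\int_{r_1}^{r_2}|W'(r)|\Big(\int_{r_1}^r\chi\Big)dr
\le\int_{r_1}^{r_2}\frac{|W'|Z}\ell,$$
with strict inequality if $\lambda>1$. As $n\ge4$, we have $\lambda>1$ or $\mu>\lambda$. So
\eqref{four} gives $\Phi(r_1,r_2)>0$, a contradiction.
\end{proof}

\section{The zeros of a radial solution}\label{sec-zeros}

For $1\le L\le\infty$ we denote by $(S_L)$ the system \eqref{line} with $f$ and $g$ multiplied by
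$1_{(-L,L)}$. For a solution we put
$$U_+=U+U'=\int_t^\infty e^{t-s}f(s)\,ds,\qquad U_-=U-U'=\int_{-\infty}^te^{s-t}f(s)\,ds,$$
we define $V_\pm$ in the same way, and we set
$$X=U_+V_-,\qquad Y=U_-V_+,\qquad \Z=\{t\in\R:\ |t|\le L,\ U(t)V(t)\le0\}.$$
We start with an elementary estimate; compare \cite[Lemma 2.1]{WZ}.

\begin{lemma}\label{short}
Let $(U,V)$ solve $(S_L)$, and let $\Omega\subset[-L,L]\cap[-R,R]$ be a closed interval of length
$h\le\frac12$. Assume that each of $U,U',V,V'$ vanishes somewhere in $\Omega$. Then either $U=V=0$
on $\Omega$, or $h^{2p}\max_\Omega|U|^{pq\theta}\ge c_R$, where $c_R>0$ does not depend on the solution.
\end{lemma}

\begin{proof}
On $\Omega$ we have $\max|U|\le h^2\max|U''|$, and hence $\max|U|\le Ch^2\max|V|^{p-1}$. Similarly
$\max|V|\le Ch^2\max|U|^{q-1}$. It remains to note that $(p-1)(q-1)=1+pq\theta$.
\end{proof}

\begin{lemma}\label{cone}
Let $(U,V)$ be a nontrivial solution of $(S_L)$ and let $t_0\in\Z$. Then $|t_0|<L$, and at $t_0$
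the numbers $U_+,V_+,-U_-,-V_-$ are nonzero and have the same sign. In particular $X<0$, $Y<0$ and
$U'V'>0$ on $\Z$, and the zeros of $U$ and $V$ are simple.
\end{lemma}

\begin{proof}
We claim that $U,U_+,-V,-V_+$ cannot all be nonnegative at a point $t_0\in[-L,L)$. If they all
vanish there, the solution is trivial, because by Lemma \ref{short} the set where $U=U'=V=V'=0$ is
open and closed in $[-L,L]\cap\R$. Otherwise consider
$$(\xi_1,\xi_2,\xi_3,\xi_4)=(e^tU,\ e^{-t}U_+,\ -e^tV,\ -e^{-t}V_+).$$
By the equations, $\xi_i'$ has the sign of $\xi_{i+1}$, with indices modulo $4$. One of the
$\xi_i$ is positive at $t_0$. Going around the cycle, we see that all of them are positive just to
the right of $t_0$, and then they increase on the whole of $(t_0,L)$. But
$\xi_2(t)=\int_t^Le^{-s}f\,ds\to0$ as $t\to L$. This proves the claim. By reflection,
$U,U_-,-V,-V_-$ cannot all be nonnegative at a point of $(-L,L]$.

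Now let $t_0\in\Z$. Changing the sign of the solution if necessary, we have $U\ge0\ge V$ at $t_0$.
If $t_0=L$, then $U_-=2U$ and $V_-=2V$, which has just been excluded. The case $t_0=-L$ is
symmetric. So $|t_0|<L$. One of $U_\pm$ is nonnegative, say $U_+$. The claim gives $V_+>0$, and
hence $V_-<0$. The reflected claim then gives $U_-<0$, and hence $U_+>0$. The case $U_-\ge0$ is symmetric.
\end{proof}

\begin{lemma}\label{halfline}
Let $(U,V)$ be a nontrivial solution of $(S_L)$, and let $\Omega$ be a half-line with endpoint
$t_0\in\Z$. Then $\|T_\Omega\|\big(\int_\Omega(\sigma+\tau)\big)^\theta\ge1$.
\end{lemma}

\begin{proof}
Let $\Omega=(t_0,\infty)$; the other case is symmetric. Let
$m=\max(\int_\Omega\sigma,\int_\Omega\tau)$, which is positive by Lemma \ref{cone}. On $\Omega$ we
have $V=\G(1_\Omega g)+\frac12e^{t_0-t}V_-(t_0)$. Therefore
$$\int_\Omega\sigma=\int_\Omega f\,\G(1_\Omega g)+\tfrac12X(t_0)\le\|T_\Omega\|\,m^{1/p'+1/q'}
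=\|T_\Omega\|\,m^{1+\theta}.$$
The same holds for $\int_\Omega\tau$, with $Y$ in place of $X$.
\end{proof}

The last lemma of this section excludes zeros by means of a monotonicity formula.

\begin{lemma}\label{monotone}
Assume that $A,B\in C^1$ and that $\hat a,\hat b$ are bounded near $+\infty$. Let
$t_*\ge-\infty$. Let $h_1,h_2$ be nonincreasing $C^1$ functions on $(t_*,\infty)$ that lie between
two positive constants, and put $h=h_1+h_2$. Suppose that on $(t_*,\infty)$
$$c_1:=h\hat a+\frac{h'}p+h_1-h_2\ge0,\qquad c_2:=h\hat b+\frac{h'}q-h_1+h_2\ge0 .$$
Then every nontrivial solution of \eqref{line} satisfies $UV>0$ on $(t_*,\infty)$. If
$t_*=-\infty$ and $c_1\not\equiv0$, there is no nontrivial solution.
\end{lemma}

\begin{proof}
Let $H=\sigma/p+\tau/q$. We have $X'=gU_+-fV_-$ and $Y'=fV_+-gU_-$, and so
$$(H-X)'=(\hat a+1)\sigma+(\hat b-1)\tau,\qquad (H-Y)'=(\hat a-1)\sigma+(\hat b+1)\tau .$$
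Thus $H-X$ and $H-Y$ have limits at $+\infty$. These two functions are equal to
$$(UV')'+H+\tau-2UV\pm(UV'-U'V).$$
By \eqref{pt-plus}, $|UV|+|UV'|\le C\tau^{1/q}$ and $|U'V|\le C\sigma^{1/p}$, so both limits are $0$
by Remark \ref{means}. The function $J=h_1(H-X)+h_2(H-Y)$ therefore satisfies
\be\label{J}
J'=c_1\sigma+c_2\tau+|h_1'|X+|h_2'|Y,\qquad J(+\infty)=0 .
\ee
At a point where $U,V>0$ and $X<0$, the derivative $X'$ is nonzero and has the sign of $U_+$. The
same holds for $Y$ and $V_+$. Hence $X$ and $Y$ have no negative local minimum outside $\Z$.

Suppose that $\Z$ is unbounded above. On $\Z$ we have $0<-X\le H-X$ and $0<-Y\le H-Y$, so
$\max(-X,-Y)\to0$ along $\Z$. Thus there are arbitrarily large $t_0\in\Z$ at which $\max(-X,-Y)$
attains its maximum $m>0$ over $\Z\cap[t_0,\infty)$. By the previous paragraph, $X,Y\ge-m$ on
$[t_0,\infty)$. Then \eqref{J} gives
$$0\ge J(t_0)-m\big(h(t_0)-h(\infty)\big)\ge m\big(\min(h_1,h_2)(t_0)-h(t_0)+h(\infty)\big),$$
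which is false for large $t_0$.

Suppose next that $t_0=\max\Z>t_*$. We may assume that $U,V>0$ on $(t_0,\infty)$. There
$U_+,V_+>0$, so $X$ and $Y$ increase wherever they are negative. Hence $X\ge X(t_0)$ and
$Y\ge Y(t_0)$ on $[t_0,\infty)$, and integrating \eqref{J} we get
$$0\ge h(t_0)H(t_0)-h_1(\infty)X(t_0)-h_2(\infty)Y(t_0)>0 .$$
This contradiction proves the first statement.

If $t_*=-\infty$, we may now assume that $U,V>0$ on $\R$. Then $X,Y>0$, and $J$ is nondecreasing.
Since $\iint e^{-|s-s'|}g(s)f(s')\,ds\,ds'=2\int\sigma<\infty$, dominated convergence gives
$$X(t)=\iint_{s<t<s'}e^{s-s'}g(s)f(s')\,ds\,ds'\to0\qquad\text{as }t\to-\infty,$$
and the same is true of $Y$. So $J(-\infty)\ge0=J(+\infty)$. Hence $J'\equiv0$, which is impossible
if $c_1\not\equiv0$.
\end{proof}

\begin{rem}\label{nozeros}
For exact powers with $\delta>0$, take $h_1=1+(|\gamma|+\gamma)/t$ and
$h_2=1+(|\gamma|-\gamma)/t$. Then $tc_1\to\delta$ and $tc_2\to\delta$. So there is
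$t_*=t_*(n,p,q,a,b)$ such that $UV>0$ on $[t_*,\infty)$ for every nontrivial solution.
\end{rem}

\section{Proof of the main Theorem}\label{sec-proof}

\subsection{Solutions with a prescribed number of nodes}\label{sub-exist}

We prove (i), allowing arbitrary admissible weights in the construction. Fix $k\ge0$ and
$1\le L<\infty$, and write $T_L=T_{(-L,L)}$. Applying $-d^2/dt^2+1$, we see that $T_L$ and its
adjoint $T_L^*$ are injective on functions supported in $[-L,L]$. For $y$ in the unit sphere of
$L^{q'}(-L,L)$ put
$$z=\varphi_p\Big(\frac{T_Ly}{\|T_Ly\|_p}\Big),\qquad
\Nop y=\varphi_q\Big(\frac{T_L^*z}{\|T_L^*z\|_q}\Big).$$
Then $\Nop$ is an odd continuous map of this sphere into itself, and
\be\label{increase}
\|T_Ly\|_p=\langle T_L^*z,y\rangle\le\|T_L^*z\|_q=\langle z,T_L\Nop y\rangle\le\|T_L\Nop y\|_p .
\ee
If the two ends are equal, then $\Nop y=y$, by the equality case of H\"older's inequality. A fixed
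point $y$ gives a nontrivial solution of $(S_L)$ through
\be\label{scale}
f=m^{1/p'}A^{1/p}z,\qquad g=m^{1/q'}B^{1/q}y,\qquad m=\|T_Ly\|_p^{-1/\theta},
\ee
and this solution has $\int\sigma=\int\tau=m$.

Let $\sch(y)$ be the number of sign changes of $y$. If $g$ has compact support and $V=\G g$, then
$e^tV_-=\int_{-\infty}^te^sg$ and $e^{-t}V=\int_t^\infty e^{-s}V_-$. By Rolle's argument,
$\sch(V)\le\sch(V_-)\le\sch(g)$. Hence
\be\label{vd}
\sch(\Nop y)\le\sch(T_Ly)\le\sch(y).
\ee
If $y$ is a fixed point, Lemma \ref{cone} and \eqref{vd} show that the associated $U$ and $V$ both
have exactly $\sch(y)$ zeros in $[-L,L]$, all simple and interior. The map
$y\mapsto\G(B^{1/q}y)$ is continuous from $L^{q'}(-L,L)$ to $C^1[-L,L]$. Therefore
\be\label{open}
\sch(T_L\tilde y)=\sch(y)\quad\text{for all $\tilde y$ close to the fixed point $y$.}
\ee

Divide $[0,1]$ into $k+1$ equal intervals. Let $\Sigma$ be the unit sphere, in the $L^{q'}$ norm,
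of the span of their characteristic functions, and let $\Lambda_k=\min_{\xi\in\Sigma}\|T_1\xi\|_p>0$.

\begin{lemma}\label{fixed}
The map $\Nop$ has a fixed point $y$ with $\sch(y)=k$ and $\|T_Ly\|_p\ge\Lambda_k$.
\end{lemma}

\begin{proof}
Let $\xi\in\Sigma$. By \eqref{increase}, the bounded sequence $\|T_L\Nop^j\xi\|_p$ is nondecreasing
and at least $\Lambda_k$. Since $T_L$ is compact, the orbit $(\Nop^j\xi)$ has a limit point
$y_\xi$. It gives equality in \eqref{increase}, so it is a fixed point, and
$\|T_Ly_\xi\|_p\ge\Lambda_k$. By \eqref{vd} and \eqref{open}, $\sch(y_\xi)\le k$. This settles the
case $k=0$.

Let $k\ge1$, and suppose that $\sch(y_\xi)<k$ for every $\xi$. By \eqref{open} and \eqref{vd}, each
$\xi$ has a neighborhood on which some iterate of $\Nop$, and hence every later one, has fewer than
$k$ sign changes. By compactness there is $j$ such that $\sch(\Nop^j\xi)<k$ for all
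$\xi\in\Sigma$. By the Borsuk--Ulam theorem, the odd map
$$\Sigma\to\R^k,\qquad \xi\mapsto\Big(\int t^i\,(\Nop^j\xi)(t)\,dt\Big)_{0\le i<k}$$
has a zero. But a nonzero function with fewer than $k$ sign changes cannot be orthogonal to all
polynomials of degree less than $k$.
\end{proof}

Let $y_L$ be this fixed point and let $z_L$ be the associated function $z$. We let $L\to\infty$.
We have $\Lambda_k\le\|T_Ly_L\|_p=\|T_L^*z_L\|_q\le\|T\|$. By Theorem \ref{compact}, $T_Ly_L$ and
$T_L^*z_L$ converge strongly along a subsequence, and hence so do $z_L$ and $y_L$. Through
\eqref{scale}, the limit gives a nontrivial solution $(U,V)$ of \eqref{line}. The estimate
\eqref{holder}, applied to differences, shows that $(U_L,V_L)\to(U,V)$ in $C^1_{loc}(\R)$.

For all these solutions $m\le\Lambda_k^{-1/\theta}$. By Lemma \ref{halfline} and Theorem
\ref{compact}, their zeros lie in a compact interval independent of $L$. The zeros of $U$ and $V$
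are simple, so each of these functions has exactly $k$ zeros.

If $m$ stayed bounded along a sequence $k\to\infty$, the same compactness argument would make the
number of nodes constant along a subsequence, which is absurd. So $m\to\infty$. Decay and
boundedness follow from Lemma \ref{decay}. For exact powers with $a,b\ge0$, elliptic regularity
then gives $u,v\in C^2(\R^n)\cap H^2(\R^n)$. This proves (i).

\subsection{The critical hyperbola}

In the rest of this section the weights are exact powers. To prove (ii), suppose that
\eqref{first} fails and that $(u,v)$ is a nontrivial radial solution. Choose
$\lambda\ge\frac{n+b}q$ and $\mu\ge\frac{n+a}p$ with $\lambda+\mu=n-2$. Let $F=r^{n+a}|v|^p$ and
$G=r^{n+b}|u|^q$, which are integrable with respect to $dr/r$. We use the Rellich--Pohozaev
function (cf.\ \cite{M})
\begin{align*}
\Pi&=r^n(u'v'-uv)+r^{n-1}(\lambda uv'+\mu u'v)+F/p+G/q\\
&=r^{n-2}\big((ru'+\lambda u)(rv'+\mu v)-(\lambda\mu+r^2)uv\big)+F/p+G/q,
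\end{align*}
which satisfies
\be\label{poho}
r\Pi'=\Big(\frac{n+a}p-\mu\Big)F+\Big(\frac{n+b}q-\lambda\Big)G-2r^nuv\le-2r^nuv .
\ee
The product $uv$ has no sign, and here we need Lemma \ref{cone}. In the identity
$$ru'+\lambda u=\frac\psi2\Big(\Big(\lambda+\frac{rI'}I\Big)U_++\Big(\lambda+\frac{rK'}K\Big)U_-\Big)$$
the coefficient of $U_+$ is positive. That of $U_-$ is negative, because $rK'/K\le2-n$. The same
holds for $rv'+\mu v$. By Lemma \ref{cone},
\be\label{Pi-pos}
\Pi>\lambda\mu\,r^{n-2}|uv|\qquad\text{wherever }uv\le0 .
\ee
Together with \eqref{poho}, this gives $\Pi'\le\frac{2r}{\lambda\mu}\max(\Pi,0)$ for all $r>0$.

For $r\le1$, H\"older's inequality and $n-\frac{n+b}q>\frac{n+a}p$ give
$$|r^{n-1}u'|\le\int_0^rs^{n-1}\big(|u|+s^a|v|^{p-1}\big)\,ds\le Cr^{(n+a)/p}.$$
So $|r^{n-1}u'v|\le CF^{1/p}$, and similarly $|r^{n-1}uv'|\le CG^{1/q}$. Also
$r^n|uv|\le F^{1/p}G^{1/q}$ and $r^nu'v'=r(r^{n-1}uv')'-r^nuv+G$. Remark \ref{means}, in the
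variable $-\log r$, now shows that $\liminf_{r\to0}\Pi\le0$.

By Gronwall's lemma, $\Pi\le0$ everywhere. Then \eqref{Pi-pos} forces $uv>0$ everywhere, so $\Pi$
is strictly decreasing. But $\delta<0$, and $\Pi\to0$ at infinity by Lemma \ref{decay}. This
contradiction proves (ii).

\subsection{The second hyperbola}

We prove (iii). Here $\delta\ge0$ and $\alpha,\beta\ge1$. If $n=3$, then
$$A=4r^{2+a-p}(e^{-r}\sinh r)^{1+p/2},$$
and there is a similar formula for $B$. Thus $\hat a,\hat b>0$, and Lemma \ref{monotone} applies
on $\R$ with $h_1=h_2=1$.

Let $n\ge4$, and suppose that $(u,v)$ is a nontrivial radial solution. Choose
$\lambda\in[1,\alpha]$ and $\mu\in[1,\beta]$ with $\lambda+\mu=n-1$, and let $\Gamma$ be as in
\eqref{Gamma}. The set $\Z$ is bounded above. This follows from Remark \ref{nozeros} if
$\delta>0$, and from Lemma \ref{halfline} and the boundedness of $T$ if $\delta=0$. Let $r_0$ be
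the largest radius at which $uv\le0$, or $r_0=0$ if there is none. We may assume that $u,v>0$ for
$r>r_0$. On $(r_0,\infty)$ we define
\be\label{tildef}
\tilde f(r)=r^{p(\alpha-\lambda)}\big(r^\lambda v(r)\big)^{p-1},\qquad
\tilde g(s)=s^{q(\beta-\mu)}\big(s^\mu u(s)\big)^{q-1},
\ee
$$\tilde v(r)=\int_{r_0}^\infty\Gamma(r,s)\tilde g(s)\,ds,\qquad
\tilde u(s)=\int_{r_0}^\infty\Gamma(r,s)\tilde f(r)\,dr .$$
By \eqref{green},
\be\label{tildev}
\tilde v=r^\lambda v+\kappa_1r^\lambda K,\qquad \tilde u=s^\mu u+\kappa_2s^\mu K .
\ee
Here $\kappa_1=\kappa_2=0$ if $r_0=0$. Otherwise $\kappa_1$ and $\kappa_2$ are positive multiples
of $-V_-$ and $-U_-$ at the point $\max\Z$. At that point $U_+>0$, so $\kappa_1,\kappa_2>0$ by
Lemma \ref{cone}. Moreover, \eqref{origin} and the inequalities $\mu\ge1$, $\mu+\alpha\ge n-1$,
with their counterparts for $v$, give
\be\label{small}
r^\mu|u|+r^\lambda|v|\le Cr\log(2/r)\qquad(0<r\le1).
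\ee

Let $l>0$, and let $(r_1,r_2)$ be a component of $\{r>r_0:\tilde f(r)>l\}$. By \eqref{small},
$r_1>0$. Also $r_2<\infty$. Otherwise $\tilde u$, and hence $s^\mu u$, would be bounded below by a
positive constant near infinity, whereas $s^\mu u\in L^q(1,\infty)$. Thus
$\tilde f(r_1+)\ge l=\tilde f(r_2)$. Since $\alpha\ge\lambda$, \eqref{tildef} gives
$r_2^\lambda v(r_2)\le r_1^\lambda v(r_1)$. The function $r^\lambda K$ is decreasing, because
$\lambda\le n-2$. So \eqref{tildev} gives $\tilde v(r_2)\le\tilde v(r_1)$, that is,
\be\label{level1}
\int_{r_1}^{r_2}\int_{r_0}^\infty\frac{\partial_r\Gamma(r,s)}{r_1+r_2}\,\tilde g(s)\,ds\,dr\le0 .
\ee
In the same way, every component $(s_1,s_2)$ of $\{s>r_0:\tilde g(s)>l'\}$, with $l'>0$, satisfies
\be\label{level2}
\int_{s_1}^{s_2}\int_{r_0}^\infty\frac{\partial_s\Gamma(r,s)}{s_1+s_2}\,\tilde f(r)\,dr\,ds\le0 .
\ee

We sum \eqref{level1} over the components and integrate in $l$. We do the same with
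\eqref{level2} and $l'$, and add the results. Writing $\tilde f$ and $\tilde g$ by the layer cake
formula, we obtain
$$\int_0^\infty\!\!\int_0^\infty\sum_{(r_1,r_2)}\sum_{(s_1,s_2)}\int_{r_1}^{r_2}\!\!\int_{s_1}^{s_2}
\Big(\frac{\partial_r\Gamma}{r_1+r_2}+\frac{\partial_s\Gamma}{s_1+s_2}\Big)\,ds\,dr\,dl\,dl'\le0 .$$
This contradicts Theorem \ref{intervals}.

It remains to justify the use of Fubini's theorem. We have $|\partial_r\Gamma|\le C(1+1/r)\Gamma$,
and $r_1+r_2\ge r$ on $(r_1,r_2)$. So the terms containing $\partial_r\Gamma$ are dominated by
$C\int_{r_0}^\infty(r^{-1}+r^{-2})\tilde f\tilde v\,dr$. This integral converges at infinity by
\eqref{tildev}, since $\tilde f\,r^\lambda v=r^{n-1+a}v^p$ and $K$ decays exponentially. If
$r_0=0$, it converges at $0$ by \eqref{small}, since $p>1$. The terms containing
$\partial_s\Gamma$ are treated in the same way. This proves (iii).

\subsection{The bound on the number of nodes}

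We prove (iv), so $\delta>0$. In this subsection the constants do not depend on the solution. Let
$t_*$ be as in Remark \ref{nozeros}, put $t_1=t_*+1$, and assume that $U,V>0$ on $[t_*,\infty)$.

On this half-line $U_+>0$. Moreover, $U\cosh(t-t_*)-U'\sinh(t-t_*)$ is positive at $t_*$ and has
derivative $f\sinh(t-t_*)\ge0$. The same applies to $V$. Hence $|U'|\le CU$ and $|V'|\le CV$ at
$t_1$, and $V(s)\ge e^{t_1-s}V(t_1)$ for $s\ge t_1$. It follows that
$$CU(t_1)\ge U_+(t_1)=\int_{t_1}^\infty e^{t_1-s}f(s)\,ds\ge cV(t_1)^{p-1},$$
and similarly $U(t_1)^{q-1}\le CV(t_1)$. Since $(p-1)(q-1)>1$, the values of $U,U',V,V'$ at $t_1$
are bounded.

We next bound the energy to the left of $t_1$. Choose $t_2<t_*$ such that \eqref{minus} holds for
$t\le t_2$. Let $\chi$ be smooth and nondecreasing, with $\chi=1$ for $t\le t_2-1$,
$\chi(t_2)=1+d$, and $\chi'=M\chi$ on $[t_2,t_1]$. With $H=\sigma/p+\tau/q$ as before, put
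$$E=\chi\,(U'V'-UV+H)+\eps_0(UV'-U'V)-\tfrac12\chi'(UV)'+\tfrac12\chi''UV .$$
The equations give
$$E'=\big(\chi\hat a+\eps_0+\tfrac12\chi'\big)\sigma+\big(\chi\hat b-\eps_0+\tfrac12\chi'\big)\tau
+\chi'H+\big(\tfrac12\chi'''-2\chi'\big)UV .$$
The coefficients of $\sigma$ and $\tau$ are at least $d$ for $t\le t_2$, by \eqref{minus}. The same
is true on $[t_2,t_1]$ if $M$ is large. The last term vanishes for $t\le t_2-1$, and on
$[t_2-1,t_1]$ we have $|UV|\le C(\sigma+\tau)^{1-\theta}$. Hence
$$E'\ge\frac d2(\sigma+\tau)-C\,1_{[t_2-1,t_1]}\qquad\text{for }t\le t_1 .$$
By \eqref{pt-minus}, $\liminf_{t\to-\infty}E\ge0$. Since $E(t_1)\le C$, we conclude that
$\int_{-\infty}^{t_1}(\sigma+\tau)\le C$.

By Lemma \ref{halfline} and Theorem \ref{compact}, all the zeros now lie in a fixed interval
$[t_3,t_*]$. On this interval $|U|\le C$, because the Cauchy data at $t_1$ and
$\int_{t_3}^{t_1}|f|$ are bounded. Consider four consecutive zeros of $U$. Between them there are
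three points at which $U'=0$ and $U$ alternates in sign. At these points $UV>0$, by Lemma
\ref{cone}. So $V$ vanishes twice between the four zeros, and $V'$ vanishes there too. By Lemma
\ref{short}, the four zeros span an interval of length at least $c>0$. This bounds the number of
zeros of $U$, and the argument for $V$ is the same. The proof of Theorem \ref{main} is complete.

\section{Proof of Theorems \ref{comparable} and \ref{beyond}}\label{sec-last}

\subsection{Weights comparable to powers}

That (a) implies (b) in Theorem \ref{comparable} was shown in Section \ref{sub-exist}, and (b)
clearly implies (c). If \eqref{first} fails, then (c) fails by Theorem \ref{main}(ii). It remains
to find, when $\delta\ge0$, admissible weights for which there is no nontrivial solution.

In this case \eqref{first} holds. With $\eps$ and $w$ as in Section \ref{sec-green}, put
$$h(t)=\exp\Big(-\int_{-\infty}^t\frac{|\eps'|}{1-|\eps|}\Big),\qquad
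h_1=\frac{1+\eps}2\,h,\qquad h_2=\frac{1-\eps}2\,h .$$
The functions $h_1,h_2$ are nonincreasing and lie between positive constants. With this choice,
$$c_1=\frac hp\big(\log(hw^pA)\big)',\qquad c_2=\frac hq\big(\log(hw^{-q}B)\big)' .$$
Let $A_0,B_0$ be the coefficients given by the exact powers. By \eqref{minus}, near $-\infty$ the
function $w^pA_0$ is strictly increasing, with limit $0$. So there is a positive nondecreasing
$C^1$ function $A_1$ equal to $w^pA_0$ near $-\infty$ and to $t^{p\delta/2}$ near $+\infty$. By
\eqref{gauge}, $A:=A_1/(hw^p)$ is comparable to $A_0$ on $\R$. We define $B$ in the same way,
starting from $w^{-q}B_0$. The corresponding weights $P,Q$ are admissible, $c_1,c_2\ge0$ and
$c_1\not\equiv0$. By Lemma \ref{monotone} there is no nontrivial radial solution. This proves
Theorem \ref{comparable}.

\subsection{Solutions on and beyond the second hyperbola}

We prove Theorem \ref{beyond}. Let $\Gamma$ be as in \eqref{Gamma}, and let $\mathcal T_\delta$ be
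the operator on $(0,\infty)$ with kernel $r^\delta\Gamma(r,s)$. It is enough to find nonnegative
unit vectors $y\in L^{q'}$ and $z\in L^{p'}$, and a number $\Lambda>0$, such that
\be\label{EL}
z=(\mathcal T_\delta y/\Lambda)^{p-1},\qquad y=(\mathcal T_\delta^*z/\Lambda)^{q-1}.
\ee
Indeed, with $m=\Lambda^{-1/\theta}$, the functions $v=m^{1/q'}r^{-\alpha}\mathcal T_\delta y$ and
$u=m^{1/p'}r^{-\beta}\mathcal T_\delta^*z$ then form a positive radial solution, by \eqref{green}.

Since $\lambda,\mu>0$, the asymptotics of $I$ and $K$ give $\Gamma(r,s)\le Ce^{-|r-s|/2}$ for all
$r,s>0$, and
\be\label{far}
\big|\Gamma(r,s)-\tfrac12e^{-|r-s|}\big|\le\frac CR\,e^{-|r-s|/2}\qquad(r,s\ge R\ge1).
\ee
Let $S=\|\mathcal T_0\|$, and let $S_\infty$ be the norm of $\G:L^{q'}(\R)\to L^p(\R)$.

\medskip
\emph{Step 1: $S>S_\infty$.} In case (a),
$$\Gamma(r,s)=\tfrac12(s/r)^{(\mu-\lambda)/2}\big(e^{-|r-s|}-e^{-r-s}\big).$$
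The number $S_\infty$ is the square of the norm of the imbedding $H^1(\R)\subset L^p(\R)$, whose
classical extremal is $\cosh^{-2/(p-2)}(\frac{p-2}2t)$. So $S_\infty=\langle y_0,\G y_0\rangle$,
where $y_0$ is the $(p-1)$-th power of this function, normalized in $L^{p'}$. Let $y$ be the
restriction of $y_0(\cdot-R)$ to $(0,\infty)$. In $\langle y,\mathcal T_0y\rangle$ we may
symmetrize the kernel, which replaces $(s/r)^{(\mu-\lambda)/2}$ by
$\cosh(\frac{\mu-\lambda}2\log\frac sr)$. This factor is at least $1$ everywhere, and at least
$1+cR^{-2}$ on $[R,R+1]\times[R+2,R+3]$. Hence, for large $R$,
$$S\ge S_\infty+c'R^{-2}-Ce^{-R}>S_\infty .$$

In case (b), we use that $S_\infty\le1$, by Young's inequality. We have
$\Delta|x|^{-\mu}=\mu(1-\lambda)|x|^{-\mu-2}$ for $x\ne0$. Smoothing $|x|^{-\mu}$ in the unit ball
changes $(1-\Delta)^{-1}|x|^{-\mu}$ by an exponentially small term at infinity. The identity
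$(1-\Delta)^{-1}=1+(1-\Delta)^{-1}\Delta$ therefore gives, as $s\to\infty$,
$$\int_0^\infty\Gamma(r,s)\,dr=s^\mu\big((1-\Delta)^{-1}|x|^{-\mu}\big)(s)
=1+\mu(1-\lambda)s^{-2}+o(s^{-2}).$$
So there are a unit interval $\Omega$ and $R>0$, depending only on $n$ and $\lambda$, such that
$\langle1_{(0,R)},\mathcal T_01_\Omega\rangle>1$. Then
$S\ge R^{-1/p'}\langle1_{(0,R)},\mathcal T_01_\Omega\rangle>1$ if $p$ is close to $1$.

\medskip
\emph{Step 2: maximizing sequences for $S$ are tight.} This is the concentration-compactness
argument of P. L. Lions \cite{Li}. Let $y_j,z_j\ge0$ lie in the unit balls, with
$\langle z_j,\mathcal T_0y_j\rangle\to S$. Take any subsequence along which $z_j^{p'}dr$ and
$y_j^{q'}dr$ converge weakly as measures on $[0,\infty]$, and let $m_1,m_2$ be the masses of the
limits at $\infty$. We split the half-line at $R$ and $2R$, use the bounds on $\Gamma$, and let
first $j$ and then $R$ tend to infinity. This gives
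$$S\le S(1-m_1)^{1/p'}(1-m_2)^{1/q'}+S_\infty\,m_1^{1/p'}m_2^{1/q'} .$$
Since $1/q'>1/p$, H\"older's inequality shows that the coefficients of $S$ and $S_\infty$ on the
right add up to at most $1$. By Step 1, $m_1m_2=0$, and then $m_1=m_2=0$.

\medskip
\emph{Step 3: a constrained problem.} Given $0<\kappa<1$ and $R\ge1$, we maximize
$\langle z,\mathcal T_\delta y\rangle$ over the nonnegative $y,z$ in the unit balls that satisfy
\be\label{envelope}
y(r)^{q'},\ z(r)^{p'}\le\kappa\,e^{-(r-R)/4}\qquad\text{for }r\ge R .
\ee
This set is weakly compact, and by \eqref{envelope} the form is weakly continuous on it. So the
maximum $\Lambda$ is attained at some $(y,z)$. As $\delta\to0$, the form converges uniformly on
this set to that of $\mathcal T_0$. For $\delta=0$, the maximum tends to $S$ as $R\to\infty$. By
Step 2, given $\kappa$ we can therefore fix $R$ so large that $e^{-R/4}\le\kappa$ and, for all
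small $\delta\ge0$,
$$\Lambda\ge S/2,\qquad\int_{R/2}^\infty\big(y^{q'}+z^{p'}\big)\,dr\le\kappa .$$
We also take $\delta\le\theta/4$ and $R^\delta\le2$, so that $r^\delta\le2e^{\delta(r-R)}$ for $r\ge R$.

For $r\ge R$ we split the integral defining $\mathcal T_\delta y(r)$ at $R/2$ and $R$, and obtain
$$\mathcal T_\delta y(r)\le Ce^{\delta(r-R)}\big(\kappa\,e^{-(r-R)/4}\big)^{1/q'},$$
with $C$ independent of $\kappa,R,\delta$. Let
$\tilde z=(\mathcal T_\delta y/\|\mathcal T_\delta y\|_p)^{p-1}$. Since
$\|\mathcal T_\delta y\|_p\ge S/2$ and $p/q'=1+p\theta$, we get
$$\tilde z(r)^{p'}\le C\kappa^{1+p\theta}e^{-(r-R)/4}\qquad(r\ge R).$$
Thus $\tilde z$ satisfies \eqref{envelope}, provided that $\kappa$ was chosen small enough. By
maximality and the equality case of H\"older's inequality, $z=\tilde z$ and
$\|\mathcal T_\delta y\|_p=\Lambda$. The same argument applies to
$\mathcal T_\delta^*z=\mathcal T_0^*(r^\delta z)$. This gives \eqref{EL}, and proves Theorem
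\ref{beyond}.

\end{document}
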